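\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title[Three limit cycles for a $\mathbb Z_2$-equivariant Li\'enard system]
{The maximum number of limit cycles of a quintic $\mathbb Z_2$-equivariant Li\'enard system is three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Li\'enard system
$\dot x=y$, $\dot y=-(a_0x+a_1x^{2n+1}+a_2x^{4n+1})-(b_0+b_1x^{2n})y$
has at most three limit cycles, counted with multiplicity, for all real coefficients and all $n\ge1$. The bound is sharp, and at most two of the cycles surround the origin. For $n=1$ the system arises from the complex Ginzburg--Landau equation, and these statements settle two conjectures of Chen, Chen, Jia and Tang, who obtained the bound four. When $n=1$, $a_2>0$ and there are five equilibria, we also determine the exact number of limit cycles surrounding all of them.
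\end{abstract}

\maketitle

\section{Introduction and main results}

Travelling waves of a nonlinear partial differential equation are often governed by a Li\'enard equation $\ddot x+f(x)\dot x+g(x)=0$, that is, by the planar system
\begin{equation}\label{lie}
\dot x=y,\qquad \dot y=-g(x)-f(x)y .
\end{equation}
Periodic waves then correspond to closed orbits, and one would like to know how many there are. A class of uniformly translating solutions of the complex Ginzburg--Landau equation leads to the quintic $\mathbb Z_2$-equivariant system
\begin{equation}\label{quintic}
\dot x=y,\qquad \dot y=-(a_0x+a_1x^3+a_2x^5)-(b_0+b_1x^2)y,
\end{equation}
see \cite{CCJT1,CCJT2} and the references given there.

The cubic case $a_2=0$ is the symmetric Bogdanov--Takens system, for which we refer to Chen and Chen \cite{CC}. Chen, Chen, Jia and Tang studied the case $a_2<0$ in \cite{CCJT1} and the case $a_2>0$ in \cite{CCJT2}. Following them, we call a limit cycle \emph{small} if it surrounds one equilibrium and \emph{large} otherwise. If $a_2>0$, $b_1\ne0$ and there are five equilibria, then a scaling, possibly with a reversal of time, changes \eqref{quintic} into
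\begin{equation}\label{five}
\dot x=y,\qquad \dot y=-x(x^2-a)(x^2-1)-\delta(x^2-c)y,
\qquad 0<a<1,\quad \delta>0 .
\end{equation}
The parameters $(a_1,a_2)$ of the normal form in \cite{CCJT2} are our $(-a,-c)$.

Theorem 3 of \cite{CCJT2} gives the upper bound four for the number of limit cycles when $a_2>0$. The number four comes from the region
\begin{equation}\label{hard}
\max\{a,1/3\}<c<(1+a+\sqrt a)/3,
\end{equation}
where it is obtained from an estimate of Abelian integrals. The authors conjectured that \eqref{five} has at most two large limit cycles in this region, and that the maximum number of limit cycles is exactly three. Their description of the limit cycles of \eqref{five}, in \cite[Proposition 18]{CCJT2}, is conditional on the first conjecture.

We prove both conjectures. The proof counts multiplicities, puts no restriction on the coefficients, and applies to the family
\begin{equation}\label{gen}
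\dot x=y,\qquad
\dot y=-(a_0x+a_1x^{2n+1}+a_2x^{4n+1})-(b_0+b_1x^{2n})y,\qquad n\ge1 .
\end{equation}
A closed orbit of \eqref{gen} which surrounds the origin is invariant under $(x,y)\mapsto(-x,-y)$, and we call it \emph{symmetric}. Any other closed orbit lies in $x>0$ or in $x<0$, and we call it \emph{lateral}.

\begin{theorem}\label{T1}
For every integer $n\ge1$ and all $(a_0,a_1,a_2,b_0,b_1)\in\mathbb R^5$, system \eqref{gen} has at most three limit cycles, counted with multiplicity. More precisely:
\begin{description}
\item[(i)] Each of the half-planes $x>0$ and $x<0$ contains at most one limit cycle, which is small and hyperbolic.
\item[(ii)] There are at most two symmetric limit cycles, counted with multiplicity.
\item[(iii)] If equality holds in {\bf(ii)}, then the symmetric limit cycles are large and there are no lateral ones.
\end{description}
For every $n$, three limit cycles occur for suitable coefficients with $a_2>0$.
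\end{theorem}

For system \eqref{five} we can say exactly when each number of large limit cycles occurs. Suppose that an orbit leaves the saddle $(-\sqrt a,0)$ into $y>0$, crosses the $x$-axis once, to the right of $(1,0)$, and tends to the saddle $(\sqrt a,0)$. This orbit, its symmetric image and the two saddles form a \emph{large two-saddle loop}.

\begin{theorem}\label{T2}
There are analytic functions $a^*(\delta)\in(1/3,1)$, $c_H(a,\delta)$ and $c_D(a,\delta)$, the last one defined for $0<a<a^*(\delta)$, such that the following statements hold for system \eqref{five}.
\begin{description}
\item[(i)] There is a large two-saddle loop if and only if $c=c_H$. The difference $c_H-a$ has the sign of $a^*-a$.
\item[(ii)] Let $a\ge a^*$. There is no large limit cycle for $c\le c_H$. For $c>c_H$ there is exactly one, which is hyperbolic and stable.
\item[(iii)] Let $a<a^*$. Then $\max\{a,1/3\}<c_D<c_H\le1$. There is no large limit cycle for $c<c_D$, and exactly one, of multiplicity two, for $c=c_D$. For $c_D<c<c_H$ there are exactly two, both hyperbolic, the inner one unstable and the outer one stable. For $c\ge c_H$ there is exactly one, which is hyperbolic and stable.
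\end{description}
\end{theorem}

The functions $-c_H$ and $-c_D$ are those denoted by $\varphi_3$ and $\varphi_5$ in \cite{CCJT2}. Thus Theorem~\ref{T2} establishes the arrangement of these two bifurcation surfaces predicted there, including the uniqueness, for each $\delta$, of the point where they meet.

The main step is a criterion for the general system \eqref{lie}. Put $F(x):=\int_0^xf$ and assume that
\begin{description}
\item[(H0)] $f$ and $g$ are analytic, $f$ is even, $g$ is odd, and there is $\xi>0$ such that $f<0$ on $[0,\xi)$ and $f>0$ on $(\xi,+\infty)$.
\end{description}

\begin{theorem}\label{T3}
Assume {\bf(H0)} and the following two conditions:
\begin{description}
\item[(H1)] $g/(fF)$ is nonincreasing on $(0,\xi)${\rm;}
\item[(H2)] $(g/f)'/f$ is nonincreasing on $(\xi,+\infty)$.
\end{description}
Then every nonhyperbolic symmetric closed orbit of \eqref{lie} is a limit cycle of multiplicity exactly two, externally stable and internally unstable.
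\end{theorem}

The idea of fitting an arc of an orbit to a model family, and following the fitted parameters along the arc, is taken from the proof by OpenAI \cite{OA} that classical quintic Li\'enard systems have at most two limit cycles. Cao, Chen and Tang \cite{CCT} developed it into general criteria, and Feng \cite{Feng} treated odd septic systems in related coordinates. These works use the potential $\int g$ as a coordinate and require $xg(x)>0$ for $x\ne0$. Hence they do not apply to the large cycles of \eqref{five}. Theorem~\ref{T3} has no hypothesis on the sign of $g$. We use the coordinate $F(x)$, as in \cite{Cop,DR,CCJT2}, and our model is a damped linear oscillator, fitted to the two end speeds and the duration of an arc.

Section 2 collects the comparison tools. In Section 3 we study nonhyperbolic symmetric closed orbits, and in Section 4 the limit cycles of \eqref{gen} and the loops of \eqref{five}. Theorems~\ref{T1}--\ref{T3} are proved in Section 5. An elementary computation for the linear oscillator is given in Appendix A. No result of \cite{CCJT1,CCJT2} is used in the proofs.

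\section{Closed orbits and arcs}

In this section and the next we consider \eqref{lie} under {\bf(H0)}.

\subsection{The displacement function}

A closed orbit crosses each vertical line at most once in $y>0$ and at most once in $y<0$. Hence it meets the $x$-axis at two points $x_-<A$, where $g(x_-)<0<g(A)$, and it consists of two graphs $y=p(x)$ and $y=-q(x)$ with
\begin{equation}\label{pq}
(p^2)'=-2fp-2g,\qquad (q^2)'=2fq-2g .
\end{equation}
In particular,
\begin{equation}\label{energy}
p^2(x)-q^2(x)=2\int_x^Af\,(p+q)\,dx ,
\end{equation}
so $f$ changes sign on $(x_-,A)$. If the orbit surrounds the origin, then it coincides with its symmetric image, because two distinct nested curves cannot enclose the same area. In this case $q(x)=p(-x)$, and we call $A>\xi$ the \emph{amplitude}. The right side of \eqref{energy} then vanishes at $0$ and at $A$, increases on $(0,\xi)$ and decreases on $(\xi,A)$. Therefore
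\begin{equation}\label{pgq}
p>q\quad\hbox{on }(0,A).
\end{equation}

Near a symmetric closed orbit we regard $A$ as a variable. The orbit through $(A,0)$ defines $p(x,A)$ and $q(x,A)$ for $0\le x\le A$. Set
\[
L(x,A):=\int_x^Af\Big(\frac1p+\frac1q\Big)dx,\qquad
P:=pp_A,\qquad Q:=qq_A,\qquad D(A):=\frac{p^2-q^2}2\Big|_{x=0}.
\]
Thus $L$ is the integral of $f\,dt$ over the part of the orbit to the right of $x$, and it is smooth for $x<A$. Liouville's formula gives $P=g(A)\exp\int_x^Af/p$ and $Q=g(A)\exp(-\int_x^Af/q)$. Hence
\begin{equation}\label{var}
P=Qe^L>0,\qquad P_x=-\frac{fP}p,\qquad Q_x=\frac{fQ}q,\qquad
(L_A)_x=f\Big(\frac P{p^3}+\frac Q{q^3}\Big),
\end{equation}
and
\begin{equation}\label{DA}
D_A=Q\,(e^L-1)\big|_{x=0}.
\end{equation}
The return map on the positive $y$-axis is the second iterate of the increasing map $p(0,A)\mapsto q(0,A)$. So the multiplicity of the closed orbit is the order of the zero of $D$, and nearby orbits spiral inwards where $D>0$. The orbit is hyperbolic and stable if $L(0,A)>0$, and hyperbolic and unstable if $L(0,A)<0$.

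\subsection{Comparison of arcs}

In a strip where $f\ne0$, the substitution $w=F(x)$, $ds=f\,dt$ changes \eqref{lie} into
\begin{equation}\label{osc}
w''+w'+\lambda(w)=0,\qquad w'=\frac{dw}{ds}=y,\qquad \lambda:=\frac gf .
\end{equation}
We call $\lambda$ the \emph{force}. Equations \eqref{pq} for the \emph{speeds} $p,q$ become
\begin{equation}\label{pqw}
\frac{d(p^2)}{dw}=-2p-2\lambda,\qquad \frac{d(q^2)}{dw}=2q-2\lambda .
\end{equation}
An \emph{arc over $w_1$ with data $(p,q,L)$} is a solution $w(s)$, $0\le s\le L$, of \eqref{osc} such that
\[
w(0)=w(L)=w_1,\qquad w'(0)=p>0,\qquad w'(L)=-q<0,
\]
and $w'$ has exactly one zero. The maximum $w_*$ of $w$ is its \emph{top}, and $L$ is its \emph{duration}. We have
\begin{equation}\label{area}
(p^2-q^2)\big|_{w_1}=2\int_{w_1}^{w_*}(p+q)\,dw,\qquad
L=\int_{w_1}^{w_*}\Big(\frac1p+\frac1q\Big)dw .
\end{equation}

The force may be unbounded at $w=F(\xi)$, but it is integrable because $\lambda\,dw=g\,dx$. Accordingly, in the next lemma the forces are continuous in the open interval and integrable. The speeds are continuous, positive in the open interval, and have integrable reciprocals.

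\begin{lemma}\label{comp}
Let $(p,q)$ and $(\tilde p,\tilde q)$ solve \eqref{pqw} on $[w_1,w_2]$ with forces $\lambda$ and $\tilde\lambda$, and let them agree at $w_1$.
\begin{description}
\item[(i)] If $\lambda\le\tilde\lambda$, then $p\ge\tilde p$ and $q\ge\tilde q$. If $\lambda<\tilde\lambda$, these inequalities are strict on $(w_1,w_2]$.
\end{description}
Suppose in addition that both pairs belong to arcs over $w_1$, and that $w_2$ is the smaller of the two tops.
\begin{description}
\item[(ii)] If $\lambda-\tilde\lambda$ does not change sign, then it vanishes identically and the tops agree.
\item[(iii)] If $\lambda-\tilde\lambda$ is strictly increasing, then the arc with force $\lambda$ has the strictly lower top.
\end{description}
\end{lemma}

\begin{proof}
With $m:=\exp\int_{w_1}^w2/(p+\tilde p)$ we have
\[
\frac d{dw}\big(m\,(p^2-\tilde p^2)\big)=2m\,(\tilde\lambda-\lambda).
\]
The same identity holds for $q,\tilde q$ with the factor $\exp(-\int_{w_1}^w2/(q+\tilde q))$. This gives {\bf(i)}.

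In {\bf(ii)} we may assume $\lambda\le\tilde\lambda$. By {\bf(i)}, $\tilde p(w_2)=0$, so $w_2$ is the top of the second arc. The first integral in \eqref{area} has the same value for both arcs. Hence the speeds and the tops agree, and so do the forces.

If {\bf(iii)} fails, then $w_2$ is the top of the second arc. The function $m(p^2-\tilde p^2)$ vanishes at $w_1$ and is nonnegative at $w_2$. Its derivative has the sign of a strictly decreasing function. Thus $p>\tilde p$ on $(w_1,w_2)$, and similarly $q>\tilde q$. This contradicts \eqref{area}.
\end{proof}

Differentiating \eqref{osc}, we obtain
\[
y''+y'+\Lambda y=0,\qquad \Lambda:=\frac{d\lambda}{dw}=\frac{(g/f)'}f .
\]
We need the following form of Sturm's comparison theorem.

\begin{lemma}\label{sturm}
Let $y,\tilde y$ be continuous on $[s_1,s_2]$. Suppose that on $(s_1,s_2)$ they are positive and satisfy $y''+y'+\Lambda y=0$ and $\tilde y''+\tilde y'+\tilde\Lambda\tilde y=0$, where $\Lambda<\tilde\Lambda$. Suppose that at one endpoint both are $C^1$ and $y=0$, and that at the other endpoint $y=\tilde y>0$. Then $y<\tilde y$ on $(s_1,s_2)$.
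\end{lemma}

\begin{proof}
The function $e^s(y'\tilde y-y\tilde y')$ has the positive derivative $e^s(\tilde\Lambda-\Lambda)y\tilde y$. If $y(s_2)=0$, it is nonpositive at $s_2$, so $y/\tilde y$ decreases from $1$. If $y(s_1)=0$, it is nonnegative at $s_1$, so $y/\tilde y$ increases to $1$.
\end{proof}

The last lemma of this section lets us avoid a discussion of separatrix cycles.

\begin{lemma}\label{expand}
Let $\Omega$ be a nonempty, bounded, open and positively invariant set. If $f<0$ at every equilibrium in $\overline\Omega$, then the $\omega$-limit set of some point of $\Omega$ is a closed orbit. The corresponding statement with time reversed and $f>0$ also holds.
\end{lemma}

\begin{proof}
Suppose not, and let $z\in\Omega$. By the Poincar\'e--Bendixson theory, $\omega(z)$ contains no closed orbit, so its only recurrent points are equilibria. By Poincar\'e's recurrence theorem, every invariant probability measure on $\omega(z)$ is carried by equilibria. This applies to all weak limits of the time averages along the orbit of $z$. Hence the Jacobian $\exp(-\int_0^tf\,dt)$ of the flow at $z$ tends to $+\infty$. By Fatou's lemma the area of the image of $\Omega$ tends to $+\infty$, which is impossible.
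\end{proof}

\section{Nonhyperbolic symmetric closed orbits}

On the domain $\{(p,q,L):p>q>0,\ L>0\}$ consider the operators
\[
\X:=-\partial_p+\partial_q-\Big(\frac1p+\frac1q\Big)\partial_L,\qquad
\Y:=\frac1p\,\partial_p+\frac1q\,\partial_q .
\]
The following lemma is proved in Appendix A.

\begin{lemma}\label{fit}
For every $(p,q,L)$ in this domain there is exactly one pair $(\alpha,K)\in\mathbb R^2$ such that the force $K+\alpha(w-w_1)$ has an arc over $w_1$ with data $(p,q,L)$. Put
\[
\omega^2:=\alpha-\frac14,\qquad B:=\frac{\sin\omega L}{\omega\,pq},
\]
where $\sin(\omega L)/\omega$ is understood as an entire function of $\omega^2$. Then $\alpha$, $K$ and $B$ are analytic functions of $(p,q,L)$, and
\[
\Y\alpha<0,\qquad \Y B>0 .
\]
\end{lemma}

We call this force and this arc the \emph{fitted} ones. Along an orbit of \eqref{lie}, wherever $p>q$ and $L>0$, we evaluate $\alpha,K,B$ at $(p,q,L)(x,A)$ and set
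\[
Z:=L_A-\sqrt{PQ}\,B .
\]
The same definition applies to arcs, since \eqref{osc} is a Li\'enard equation with $f=1$ and $g=\lambda$, and \eqref{pq} and \eqref{var} hold for it with the top in place of $A$.

\begin{lemma}\label{transport}
For a linear force, $Z=0$. In general,
\[
\alpha_x=-(g-fK)\,\Y\alpha,\qquad
K_x=f\alpha-(g-fK)\,\Y K,\qquad
Z_x=(g-fK)\sqrt{PQ}\;\Y B .
\]
\end{lemma}

\begin{proof}
Consider an arc of a linear force with slope $\alpha$, and vary its initial speed $p$. The derivative of $w(s)$ with respect to $p$ is $e^{-s/2}\sin(\omega s)/\omega$. Hence
\[
L_A=p_A\,e^{-L/2}\,\frac{\sin\omega L}{\omega q}=\sqrt{PQ}\,B,
\]
because $\sqrt{PQ}=pp_Ae^{-L/2}$. Thus $Z=0$.

Now raise the base of this linear arc. By \eqref{pqw} and \eqref{area}, its data move along the vector field $\X-K\Y$. By the uniqueness in Lemma~\ref{fit}, $\alpha$ stays constant and $K$ has derivative $\alpha$. Differentiating $B=L_A/\sqrt{PQ}$ by means of \eqref{var}, we obtain the third of the identities
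\begin{gather*}
(\X-K\Y)\alpha=0,\qquad (\X-K\Y)K=\alpha,\\
(\X-K\Y)B=\frac{e^{L/2}}{p^3}+\frac{e^{-L/2}}{q^3}+\frac12\Big(\frac1p-\frac1q\Big)B .
\end{gather*}
They hold on the whole domain, since every triple belongs to a linear arc. Along an orbit of \eqref{lie}, the $x$-derivative of a function of $(p,q,L)$ is given by
\[
f\X-g\Y=f(\X-K\Y)-(g-fK)\Y .
\]
Together with \eqref{var}, this proves the three formulas.
\end{proof}

In the rest of this section $\Gamma$ is a nonhyperbolic symmetric closed orbit of amplitude $A$, and we omit $A$ from the arguments. Thus $L(0)=L(A)=0$. Since $L_x$ has the sign of $-f$, we have $L>0$ on $(0,A)$. By \eqref{pgq}, the functions $\alpha,K,B,Z$ are defined and smooth on the whole interval $(0,A)$, including the point $\xi$. We treat the two sides of $\xi$ in turn.

\begin{lemma}\label{outer}
If {\bf(H2)} holds, then $Z\ge0$ on $[\xi,A)$.
\end{lemma}

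\begin{proof}
By continuity it suffices to consider a fixed $x\in(\xi,A)$. The part of $\Gamma$ to the right of $x$ is an arc over $F(x)$ with top $w_*=F(A)$. Its force $\lambda$ is smooth near $[F(x),w_*]$, and it is concave by {\bf(H2)}. Using $w_*$ instead of $A$ as the variable divides $Z$ by $f(A)>0$.

We may assume that $\lambda$ is linear near $w_*$. Indeed, multiply $\lambda''$ by a cutoff function which vanishes in a small neighborhood of $w_*$, keeping $\lambda(w_*)$ and $\lambda'(w_*)$. This gives concave forces which converge to $\lambda$ in $C^1$. The ends of the arc are transversal, so the data and their derivatives with respect to $w_*$ converge, and hence so does $Z$.

Regard $\alpha$, $K$, $Z$ and $E:=\lambda-K$ as functions of the base $w<w_*$. Then $E=Z=0$ near $w_*$, and Lemma~\ref{transport} gives
\begin{equation}\label{E}
\alpha_w=-E\,\Y\alpha,\qquad E_w=\lambda'-\alpha+E\,\Y K,\qquad Z_w=E\sqrt{PQ}\;\Y B .
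\end{equation}
Since $\Y B>0$, it is enough to prove that $E\le0$.

Suppose that $E(w_1)>0$, and let $w_2\in(w_1,w_*)$ be the first zero of $E$ after $w_1$. Then $E_w(w_2)\le0$. Hence $\lambda(w_2)=K(w_2)$ and $\lambda'(w_2)\le\alpha(w_2)$. By concavity, $\lambda$ does not exceed the force fitted at $w_2$ on $[w_2,w_*]$. By Lemma~\ref{comp}{\bf(ii)} the two forces agree there, so $\alpha(w_2)=\lambda'(w_*)$. On $(w_1,w_2)$ we have $\alpha_w>0$ by \eqref{E} and Lemma~\ref{fit}. Therefore
\[
\alpha(w_1)<\lambda'(w_*)\le\lambda'(w)\qquad\hbox{for } w_1\le w\le w_* .
\]
As $K(w_1)<\lambda(w_1)$, the force fitted at $w_1$ is strictly smaller than $\lambda$ on $[w_1,w_*]$. This contradicts Lemma~\ref{comp}{\bf(ii)}.
\end{proof}

\begin{lemma}\label{inner}
Assume {\bf(H1)}. If $0<x<\xi$ and $B(x)<0$, then $g(x)/f(x)>K(x)$.
\end{lemma}

\begin{proof}
Write $\alpha,K,L$ for the values at $x$. Since $B<0$, the number $\omega$ is real, and $\omega L>\pi$ if we take $\omega>0$. Put $w_1:=F(x)<0$. The part of the upper half of $\Gamma$ over $[-x,x]$ is a solution of \eqref{osc} which increases from $w_1$ to $-w_1$, with an odd force $\lambda$. Regard the restrictions of $p,q$ to $[0,x]$ as functions of $w\in[w_1,0]$. On the $y$-axis we have $p=q$ and $L=0$, so
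\begin{equation}\label{areain}
(p^2-q^2)\big|_{w_1}=2\int_{w_1}^0(p+q)\,dw,\qquad
L=\int_{w_1}^0\Big(\frac1p+\frac1q\Big)dw .
\end{equation}
In particular, the passage from $w_1$ to $-w_1$ takes the $s$-time $L$.

Let $\kappa:=\lambda(w_1)/w_1$. By {\bf(H1)}, $\lambda(w)/w\ge\kappa$ for $0<|w|\le|w_1|$. We claim that $\kappa<\alpha$. Otherwise $\rho:=w/w'$ satisfies $\rho'\ge1+\rho+\alpha\rho^2$ during the passage, and
\[
L\le\int_{-\infty}^{+\infty}\frac{d\rho}{1+\rho+\alpha\rho^2}=\frac\pi\omega,
\]
which is false.

Now suppose that $\lambda(w_1)\le K$. Then, for $w_1\le w\le0$,
\[
\lambda(w)\le\kappa w=\lambda(w_1)+\kappa(w-w_1)\le K+\alpha(w-w_1).
\]
Let $\tilde p,\tilde q$ be the speeds of the fitted arc over $w_1$, and let $\tilde w$ be its top. By Lemma~\ref{comp}{\bf(i)}, $p\ge\tilde p$ and $q\ge\tilde q$ on $[w_1,\min\{0,\tilde w\}]$. If $\tilde w>0$, the second integral in \eqref{areain} is strictly smaller than the duration of the fitted arc. If $\tilde w\le0$, the first integral in \eqref{areain} is strictly larger than $\int_{w_1}^{\tilde w}(\tilde p+\tilde q)\,dw$, because $p(\tilde w)>0=\tilde p(\tilde w)$. Both conclusions contradict \eqref{area} for the fitted arc.
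\end{proof}

\begin{proposition}\label{key}
Under {\bf(H0)}--{\bf(H2)}, $D_{AA}>0$ at every nonhyperbolic symmetric closed orbit.
\end{proposition}

\begin{proof}
By \eqref{DA}, $D_{AA}=Q(0)L_A(0)$. We have $Z(\xi)\ge0$ by Lemma~\ref{outer}. Since $f<0$ on $(0,\xi)$, Lemmas~\ref{transport} and~\ref{inner} show that $Z_x<0$ at each point of $(0,\xi)$ where $B<0$.

Suppose first that $B(x_0)\ge0$ for some $x_0\in(0,\xi]$, and take the largest such $x_0$. Then $L_A(x_0)\ge Z(x_0)\ge Z(\xi)\ge0$. By \eqref{var}, $L_A$ is strictly decreasing on $[0,\xi]$, so $L_A(0)>0$.

Otherwise $B<0$ on $(0,\xi]$. Then $\omega$ is real, and $|B|\le L/(pq)\to0$ as $x\to0$. Hence $L_A(0)=\lim_{x\to0}Z(x)>Z(\xi)\ge0$.
\end{proof}

\section{Limit cycles and two-saddle loops}

We turn to system \eqref{gen}. If $b_0b_1\ge0$, then either the system is Hamiltonian, or $f$ has a fixed sign for $x\ne0$. In both cases there is no limit cycle. Using $(y,t)\mapsto(-y,-t)$, we may therefore assume that
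\[
f(x)=b_1(x^{2n}-c),\qquad F(x)=b_1x\Big(\frac{x^{2n}}{2n+1}-c\Big),\qquad b_1>0,\quad c>0 .
\]
Then {\bf(H0)} holds with $\xi^{2n}=c$. Let $\eta$ be the positive zero of $F$ and let $w_0:=F(\xi)$. For $w_0<w<0$, denote by $x_1(w)<\xi<x_2(w)$ the positive solutions of $F(x)=w$. The subscripts $1$ and $2$ on forces and speeds refer to the strips $0<x<\xi$ and $x>\xi$, respectively.

The functions $Ff/x$, $f$ and $1$ are polynomials of degrees $2$, $1$ and $0$ in $x^{2n}$. Hence there are unique constants $\alpha_0,\beta,\gamma$ such that
\begin{equation}\label{dec}
g=\alpha_0Ff+\beta xf+\gamma x .
\end{equation}
Note that $g(\xi)=\gamma\xi$. The discussion is organized by the signs of $\beta$ and $\gamma$.

\begin{lemma}\label{signs}
The following statements hold.
\begin{description}
\item[(i)] On $(w_0,0)$, the difference $\lambda_2-\lambda_1$ is a linear combination of $\beta$ and $\gamma$ with positive coefficients.
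\item[(ii)] If $\beta\gamma<0$, then $\Lambda-\alpha_0$ has the sign of $\beta f$.
\item[(iii)] If $\gamma<0<\beta$, then {\bf(H1)} and {\bf(H2)} hold.
\end{description}
\end{lemma}

\begin{proof}
By \eqref{dec},
\begin{gather*}
\lambda_2-\lambda_1=\beta(x_2-x_1)+\gamma\Big(\frac{x_2}{f(x_2)}-\frac{x_1}{f(x_1)}\Big),\\
\Lambda=\alpha_0+\frac\beta f-\gamma\,\frac{(2n-1)f+2nb_1c}{f^3},\qquad
\frac g{fF}=\alpha_0+\beta\,\frac xF+\gamma\,\frac x{fF}.
\end{gather*}
The first formula gives {\bf(i)}. The numerator in the second equals $b_1((2n-1)x^{2n}+c)>0$, which gives {\bf(ii)}. If $\gamma<0<\beta$, then $\Lambda$ is a decreasing function of $f>0$, so {\bf(H2)} holds. On $(0,\xi)$ the functions $x/F$ and $1/f$ are negative and decreasing, so their product is increasing. This gives {\bf(H1)}.
\end{proof}

\subsection{Lateral limit cycles}

In $x>0$ the variables $u=x^{2n}$, $v=y/x$ change \eqref{gen} into a quadratic system with the invariant line $u=0$. The uniqueness in the next proposition is therefore a case of a known theorem on such systems, see \cite{Cop}. We include a short proof, since we also need the stability.

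\begin{proposition}\label{lateral}
System \eqref{gen} has at most one limit cycle in $x>0$. If it exists, then $\beta\gamma<0$, and the cycle is small, hyperbolic, and surrounds the point $(\xi,0)$. It is unstable if $\beta>0$ and stable if $\beta<0$. Nonisolated closed orbits in $x>0$ occur only if $\beta=\gamma=0$.
\end{proposition}

\begin{proof}
A closed orbit in $x>0$ has $0<x_-<\xi<A$. Since $g(x_-)<0<g(A)$ and $g/x$ has degree at most two in $x^{2n}$, it surrounds exactly one equilibrium. The line $x=\xi$ divides it into two arcs over $w_0$, with forces $\lambda_1,\lambda_2$ and the same end speeds. If $L_1,L_2$ are their durations, then $\oint f\,dt=L_2-L_1$.

If $\beta=\gamma=0$, then $\lambda_1=\lambda_2=\alpha_0w$, and all neighboring orbits are closed. If $\beta\gamma\ge0$ and $(\beta,\gamma)\ne(0,0)$, then Lemmas~\ref{signs}{\bf(i)} and~\ref{comp}{\bf(ii)} exclude the orbit.

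Let $\gamma<0<\beta$. Then $\Lambda<\alpha_0$ on the first arc and $\Lambda>\alpha_0$ on the second. By Lemma~\ref{comp}{\bf(iii)}, the second arc has the lower top. Suppose that the rising part of the first arc does not last longer than that of the second. By Lemma~\ref{sturm}, the first arc is the slower one throughout its rise, so it has the lower top, a contradiction. The same argument applies to the falling parts, after we shift $s$ so that they end simultaneously. Hence $L_1>L_2$, and the orbit is hyperbolic and unstable. If $\beta<0<\gamma$, the roles of the arcs are exchanged.

Two such orbits would be nested, with no equilibrium between them. As all closed orbits in $x>0$ are hyperbolic with the same stability, the Poincar\'e--Bendixson Theorem excludes this.
\end{proof}

\subsection{Symmetric limit cycles}

\begin{proposition}\label{sym}
A symmetric closed orbit of \eqref{gen} is hyperbolic and stable unless
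\begin{equation}\label{exc}
\gamma<0<\beta .
\end{equation}
If \eqref{exc} holds and a symmetric closed orbit exists, then $g(\eta)>0$. In all cases, $D_{AA}>0$ at a nonhyperbolic symmetric closed orbit.
\end{proposition}

\begin{proof}
The speeds $(p_1,q_1)$ and $(p_2,q_2)$ agree at $w_0$. By \eqref{energy} and the definition of $L$,
\begin{gather}
\int_{w_0}^0(p_1+q_1)\,dw=\int_{w_0}^{F(A)}(p_2+q_2)\,dw,\label{bal}\\
L(0)=L_2-L_1,\qquad
L_1:=\int_{w_0}^0\Big(\frac1{p_1}+\frac1{q_1}\Big)dw,\qquad
L_2:=\int_{w_0}^{F(A)}\Big(\frac1{p_2}+\frac1{q_2}\Big)dw .\nonumber
\end{gather}
We distinguish four cases.

{\bf Case (I)}: $\beta\le0$ and $\gamma\le0$. Then $\lambda_2\le\lambda_1$ on $(w_0,0)$. By Lemma~\ref{comp}{\bf(i)}, $p_2\ge p_1>0$ and $q_2\ge q_1$ up to $\min\{0,F(A)\}$. Hence $F(A)>0$, and \eqref{bal} fails. So there is no symmetric closed orbit.

{\bf Case (II)}: $\beta\ge0$, $\gamma\ge0$ and $(\beta,\gamma)\ne(0,0)$. Then $\lambda_2>\lambda_1$, so $p_2<p_1$ and $q_2<q_1$. Now \eqref{bal} forces $F(A)>0$, and therefore $L_2>L_1$.

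{\bf Case (III)}: $\beta<0<\gamma$. Let $y_1(s)>0$, $0\le s\le L_1$, be the speed on the upper half of the orbit over $[-\xi,\xi]$. Let $y_2(s)$, $0\le s\le L_2$, be the velocity on the arc in $x\ge\xi$. Then $y_1(0)=y_2(0)$ and $y_1(L_1)=-y_2(L_2)$, and \eqref{bal} reads $\int y_1^2\,ds=\int y_2^2\,ds$. By Lemma~\ref{signs}{\bf(ii)}, $\Lambda>\alpha_0$ along the first solution and $\Lambda<\alpha_0$ along the second.

Suppose that $L_2\le L_1$. Place the rising part of the arc at the beginning of $[0,L_1]$ and its falling part at the end. The two intervals do not overlap, and Lemma~\ref{sturm} gives $|y_2|<y_1$ inside each of them. This contradicts the equality of the integrals. Hence $L_2>L_1$.

{\bf Case (IV)}: $\gamma<0<\beta$. By Lemma~\ref{signs}{\bf(ii)}, $\lambda_2-\lambda_1$ increases on $(w_0,0)$ to the value $g(\eta)/f(\eta)$. If $g(\eta)\le0$, the argument of {\bf Case (I)} excludes the orbit. The last assertion follows from Lemma~\ref{signs}{\bf(iii)} and Proposition~\ref{key}.
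\end{proof}

We now fix $g$ and $b_1$ and let $c$ vary, so that \eqref{gen} is a family of rotated vector fields \cite{Duff}. The passage from the sign of $D_{AA}$ to a global bound is a familiar use of such families; compare \cite{CCT} for a single potential well.

\begin{proposition}\label{branch}
Let $J$ be a component of $\{x>0:g(x)>0\}$. Let $J_0$ be the set of those $A\in J$ which are amplitudes of symmetric closed orbits for some $c$. If $J_0$ is nonempty, then the following statements hold.
\begin{description}
\item[(i)] $J_0$ is an open interval with the same right endpoint as $J$. The parameter $c=c(A)$ is unique and analytic in $A$, and the orbits are nested.
\item[(ii)] $c'(A)$ has the sign of $L(0,A)$. The function $c(A)$ has at most one critical point, which is a nondegenerate minimum.
\end{description}
Consequently, for each $c$ at most two symmetric limit cycles, counted with multiplicity, have their amplitudes in $J$.
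\end{proposition}

\begin{proof}
Let $p$ and $\tilde p$ describe the upper halves of two such orbits, with amplitudes $A\le\tilde A$ and parameters $c,\tilde c$. By \eqref{pq}, there is a positive continuous integrating factor $m$ on $[-A,A]$ such that
\begin{equation}\label{rot}
\big(m\,(\tilde p^2-p^2)\big)'=2b_1(\tilde c-c)\,mp .
\end{equation}
If $A=\tilde A$, integration gives $c=\tilde c$. If $A<\tilde A$, the monotone function $m(\tilde p^2-p^2)$ is positive at both ends, so $\tilde p>p$. The variational equation with respect to $c$ gives
\[
D_c=-b_1\int_0^A\Big(\frac{P(0)}{P(x)}\,p+\frac{Q(0)}{Q(x)}\,q\Big)dx<0 .
\]
By the Implicit Function Theorem, $J_0$ is open, $c(A)$ is analytic and $c'=-D_A/D_c$. Moreover, the multiplicity of a cycle with parameter $c_0$ is the order of the corresponding zero of $c(A)-c_0$.

Let a sequence in $J_0$ increase to $\bar A\in J$. Along it,
\begin{equation}\label{int}
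0<c<A^{2n},\qquad p^2(x)=2\int_x^A(fp+g)\,dx,\qquad p(-A)=0 .
\end{equation}
Thus $c$ and $p$ are uniformly bounded, and we may assume that $c$ converges. The functions $p$ increase to a limit which is positive on $(-\bar A,\bar A)$ and satisfies the two equalities in \eqref{int}. Its graph is an orbit joining the regular points $(\pm\bar A,0)$. Hence $\bar A\in J_0$, and {\bf(i)} follows.

The sign of $c'$ is given by \eqref{DA}. At a critical point, $c''=-D_{AA}/D_c>0$ by Proposition~\ref{sym}. Two strict minima would be separated by a maximum, so {\bf(ii)} holds.
\end{proof}

For the existence of cycles we use a standard construction.

\begin{lemma}\label{trap}
If $a_2>0$, then \eqref{gen} has a bounded, open and positively invariant set containing the origin.
\end{lemma}

\begin{proof}
Choose $X>0$ such that $f,F,g>0$ on $[X,+\infty)$. For large $y_0$, the orbit of $(-X,y_0)$ reaches $x=X$ at the height $y_0-2F(X)+O(1/y_0)<y_0$. In $x\ge X$ the energy $y^2/2+\int_0^xg$ is proper and decreases, and there is no equilibrium. So the orbit returns to a point $(X,-y_1)$ with $0<y_1<y_0$. This piece of orbit, the segment from $(X,-y_1)$ to $(X,-y_0)$ and their symmetric images bound the required set.
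\end{proof}

\subsection{The quintic system with five equilibria}

For system \eqref{five} we have
\[
\delta\beta=4c-1-a,\qquad \gamma=(c-a)(c-1),\qquad \eta^2=3c .
\]
The large limit cycles are the symmetric ones with amplitudes in $J=(1,+\infty)$. If $c>1$, then $f<0$ at all equilibria, so Lemmas~\ref{expand} and~\ref{trap} give a closed orbit. It is symmetric by Proposition~\ref{lateral}, and its amplitude exceeds $\xi>1$. Hence $J_0=(A_0,+\infty)$ for some $A_0\ge1$, and $c(A)$ takes every value greater than $1$. By \eqref{int} and Proposition~\ref{branch}{\bf(ii)}, $c(A)\to+\infty$ as $A\to+\infty$, and the finite limit
\[
c_H=c_H(a,\delta):=\lim_{A\downarrow A_0}c(A)
\]
exists. By Proposition~\ref{sym},
\begin{equation}\label{neg}
c'(A)\le0\quad\Longrightarrow\quad \max\{a,1/3\}<c(A)<1 .
\end{equation}

\begin{lemma}\label{loop}
System \eqref{five} has a large two-saddle loop if and only if $c=c_H$. The function $c(A)$ has a critical point if and only if $c_H>a$, and in that case $c_H\le1$.
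\end{lemma}

\begin{proof}
As $A\downarrow A_0$, the functions $p$ decrease to a function $p_0\ge0$ on $[-A_0,A_0]$. It satisfies the two equalities in \eqref{int} with $c=c_H$. Since $p_0^2$ is $C^1$, every interior zero of $p_0$ is a zero of $g$. Between its zeros the graph of $p_0$ is part of an orbit.

At $x=0,\pm1$ we have $g'>0$. Such an equilibrium is a node, a focus or a center, so it cannot be the forward limit of one nonconstant orbit and the backward limit of another. Thus $0,\pm1$ are not interior zeros of $p_0$. For the same reason, together with the symmetry, $A_0\ne1$. The proof of \eqref{pgq} applies to $p_0$ and gives $p_0(\sqrt a)>p_0(-\sqrt a)$. Finally, $p_0$ has an interior zero because $A_0\notin J_0$. Hence its only interior zero is $-\sqrt a$, and we obtain a large two-saddle loop for $c=c_H$.

Suppose that there are loops for two parameters $c<\tilde c$, crossing the $x$-axis at $A$ and $\tilde A$. The positive eigenvalue of the saddles increases with $c$, so $\tilde p>p$ just to the right of $-\sqrt a$. By \eqref{rot} this inequality persists, and $\tilde A>A$. The modulus of the negative eigenvalue decreases with $c$, so $\tilde q<q$ just to the right of $\sqrt a$. In the same way this gives $\tilde A<A$, a contradiction.

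If $c(A)$ has a critical point, then it decreases near $A_0$, and $a<c_H\le1$ by \eqref{neg}. Conversely, let $c_H>a$. Then $f$ is negative and bounded away from zero near the saddles. As $A\downarrow A_0$, the time spent by the cycle near the saddles tends to infinity, while the remaining time stays bounded. Hence $L(0,A)\to-\infty$, and $c'<0$ near $A_0$. Since $c(A)\to+\infty$ as $A\to+\infty$, there is a critical point.
\end{proof}

\begin{lemma}\label{astar}
The function $c_H$ is analytic. There is an analytic function $a^*(\delta)\in(1/3,1)$ such that $c_H-a$ has the sign of $a^*-a$.
\end{lemma}

\begin{proof}
The scaling $(x,y,t)\to(a^{1/2}x,a^{3/2}y,t/a)$ changes \eqref{five} into
\[
\dot x=y,\qquad \dot y=-x(x^2-1)(x^2-\nu)-\delta(x^2-\sigma)y,\qquad \nu:=\frac1a,\quad\sigma:=\frac ca .
\]
The saddles are now $(\pm1,0)$. Near a loop, the splitting of the two separatrices is an analytic function of the parameters. By Melnikov's formula \cite{CLW}, its derivatives with respect to $\sigma$ and $\nu$ are, up to a common nonzero factor,
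\[
I_\sigma=\delta\int e^sy^2\,dt>0,\qquad I_\nu=\int e^sx(x^2-1)y\,dt,\qquad s:=\int_0^tf\,dt .
\]
Here the integrals are taken along the connection from $(-1,0)$ to $(1,0)$, and we put $t=0$ where it crosses $x=1$. The Implicit Function Theorem and Lemma~\ref{loop} show that $c_H$ is analytic.

\emph{Step 1: if $c_H=a$, then $a>1/3$ and $\partial_a(c_H/a)<0$.}
Now $\sigma=\xi=1$, $\gamma=0$ and $\delta\beta=3-\nu$. The connection defines the speeds $p_j,q_j$ as for a closed orbit, with $q(x)=p(-x)$ on $[0,1]$, and \eqref{bal} holds. Both $q_1$ and $q_2$ vanish at $w_0$. Their reciprocals are integrable in $w$, because $q$ and $|f|$ are both of order $|x-1|$. So the arguments of {\bf Cases (I)} and {\bf(II)} of Proposition~\ref{sym} apply. They give $\beta>0$, that is $a>1/3$, and
\[
F(A)>0,\qquad p_2<p_1,\quad q_2<q_1\quad\hbox{on }(w_0,0).
\]
An integration by parts gives $4\delta^2I_\nu=-\int e^sf^3\,dt$, that is,
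\begin{equation}\label{mel}
4\delta^2I_\nu=\int_{|x|<1}e^sf^2\,\frac{|dw|}{|y|}-\int_{x>1}e^sf^2\,\frac{|dw|}{|y|}.
\end{equation}
For $w\in(w_0,0)$, match the point $(x_1,p_1)$ of the connection with $(x_2,p_2)$, and the point $(-x_1,q_1)$ with $(x_2,-q_2)$. In each pair the second point has the smaller speed. It has the larger value of $f^2$, since $x_1^2+x_1x_2+x_2^2=3$ implies $x_2^2-1>1-x_1^2$. It also has the larger value of $s$. Indeed, for the first pair $s=\int_{w_0}^wdw/p_j$. For the second pair,
\[
s=\int_{w_0}^0\frac{dw}{p_1}+\int_w^0\frac{dw}{q_1}
\qquad\hbox{and}\qquad
s>\int_{w_0}^0\frac{dw}{p_2}+\int_w^0\frac{dw}{q_2},
\]
respectively. Hence $I_\nu<0$ by \eqref{mel}. On the loop surface, $\partial\sigma/\partial\nu=-I_\nu/I_\sigma>0$, as required.

\emph{Step 2: $c_H>a$ for $a<1/3$.}
For $c=1/3$, condition \eqref{exc} holds and $g(\eta)=g(1)=0$. By Proposition~\ref{sym}, $c(A)$ never equals $1/3$. Hence $c_H\ge1/3>a$.

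\emph{Step 3: for fixed $\delta$, $c_H<a$ when $a$ is close to $1$.}
Otherwise, by Lemma~\ref{loop}, $a\le c_H\le1$ along a sequence $a\to1$. Consider the corresponding loops in the coordinates of \eqref{five}, and put $G:=\int_0^xg$. From $q(\sqrt a)=0$ and \eqref{pq} we get $q(1)\to0$. On $[1,A_0]$ we have $f,g\ge0$, so $q\le q(1)+F(x)-F(1)$. Integrating \eqref{pq}, we obtain
\[
q^2(x)\le\big(q(1)+F(x)-F(1)\big)^2-2\big(G(x)-G(1)\big).
\]
The right side tends to $\delta^2(x-1)^4(x+2)^2/9-(x^2-1)^3/3$, which is negative for $x>1$ close to $1$. Hence $A_0\to1$.

By \eqref{energy}, $\int_0^{A_0}f(p+q)\,dx=0$. The speeds are uniformly bounded by \eqref{int}, so the contribution of $[\sqrt{c_H},A_0]$, where $f\ge0$, tends to zero. On $(0,\sqrt a)$, however,
\[
(p+q)'=-g\Big(\frac1p+\frac1q\Big)\le-\frac{4g}{p+q},
\qquad\hbox{so}\qquad (p+q)^2\ge8\big(G(\sqrt a)-G(x)\big).
\]
Thus the negative contribution stays away from zero, a contradiction.

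By the three steps, $c_H-a$ has exactly one zero $a^*$ for each $\delta$. This zero is simple and lies in $(1/3,1)$. It is analytic in $\delta$ by the Implicit Function Theorem.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
Statement {\bf(i)} follows from Proposition~\ref{lateral} and the symmetry.

Suppose first that there is a small symmetric closed orbit, of amplitude $A>\xi$. Then $g>0$ on $(0,A]$. There is no lateral closed orbit, since it would require $g(x_-)<0$ with $0<x_-<\xi$. Also $\gamma>0$, so all symmetric closed orbits are hyperbolic and stable by Proposition~\ref{sym}. There are finitely many by Proposition~\ref{branch}. If there were more than one, consider the open annulus between two consecutive ones. It is invariant, it contains no closed orbit, and $f>0$ at its equilibria. Its boundary cycles are attracting, so they are not $\alpha$-limit sets of its points. This contradicts Lemma~\ref{expand}. Thus there is exactly one limit cycle in this case, and it is hyperbolic.

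Suppose now that all symmetric closed orbits are large. Since $g/x$ has degree at most two in $x^{2n}$, at most one component of $\{x>0:g(x)>0\}$ has a positive left endpoint. It contains all the amplitudes, so {\bf(ii)} follows from Proposition~\ref{branch}.

Assume that equality holds in {\bf(ii)}, and let $\Gamma$ be the innermost symmetric cycle, of amplitude $A$. By Proposition~\ref{branch}, $c'(A)\le0$ and $\Gamma$ is internally unstable. By Proposition~\ref{sym}, $\gamma<0<\beta$. Hence $g(\xi)<0<g(A)$, and $g$ has exactly one zero $x_E$ in $[\xi,A]$.

Suppose that there is a lateral limit cycle in $x>0$. By Proposition~\ref{lateral} it is unstable and surrounds $(\xi,0)$, so it lies inside $\Gamma$. Since $g>0$ at its right end, it surrounds $(x_E,0)$. Remove from the interior of $\Gamma$ the closed discs bounded by this cycle and by its symmetric image. The remaining open set is invariant and contains no closed orbit. Its three boundary cycles repel the nearby orbits in it, and its equilibria satisfy $|x|<\xi$. This contradicts Lemma~\ref{expand} and proves {\bf(iii)}. The bound three follows from {\bf(i)}--{\bf(iii)}.

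For sharpness, take $g=x(x^{4n}-1)$ and $f=x^{2n}-c$. Then $\beta=(2n+2)c$ and $\gamma=c^2-1$. At $c=1$ a pair of nonreal eigenvalues of the equilibrium $(1,0)$ crosses the imaginary axis transversally. By Hopf's theorem \cite{MM}, there is a family of closed orbits shrinking to $(1,0)$, with parameters $c$ tending to $1$. By Proposition~\ref{lateral}, these parameters satisfy $c<1$, and the orbits are unstable limit cycles. Fix one such $c$, and remove the closed discs bounded by the two lateral cycles from the set given by Lemma~\ref{trap}. The only equilibrium left is the origin, where $f<0$. Lemma~\ref{expand} gives a third closed orbit. It is symmetric, and it is a limit cycle by Proposition~\ref{sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Statement {\bf(i)} follows from Lemmas~\ref{loop} and~\ref{astar}. If $a\ge a^*$, then $c(A)$ has no critical point and maps $(A_0,+\infty)$ increasingly onto $(c_H,+\infty)$. This gives {\bf(ii)}.

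If $a<a^*$, then $c(A)$ decreases from its limit $c_H$ to a nondegenerate minimum $c_D$, and then increases to $+\infty$. Together with Proposition~\ref{branch}{\bf(ii)} and \eqref{neg}, this gives {\bf(iii)}. The double cycle solves $D=D_A=0$, and the Jacobian of these equations with respect to $(A,c)$ is $-D_cD_{AA}\ne0$. Hence $c_D$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition~\ref{key}, $D$ has a zero of order two and is positive on both sides of it. So the cycle has multiplicity two, and the neighboring orbits on both sides spiral inwards.
\end{proof}

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{fit}]
Take $w_1=0$ and fix $L$. Put $\theta(t):=\sin(\omega t)/\omega$, $\Theta:=\theta(L)$ and $C:=\cos\omega L$. The solution of $w''+w'+K+\alpha w=0$ with $w(0)=0$ and $w'(0)=p$ is
\[
w(s)=pe^{-s/2}\theta(s)-K\int_0^se^{-t/2}\theta(t)\,dt .
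\]
The zeros of $w'$ are simple. They are $\pi/\omega$ apart if $\omega^2>0$, and there is at most one otherwise. Hence an arc of duration $L$ has $\omega^2L^2<4\pi^2$, which we assume from now on. Conversely, under this inequality $w'(0)>0>w'(L)$ implies that $w'$ has exactly one zero in $[0,L]$. Define
\[
N:=\int_0^Le^{(L-t)/2}\theta(t)\,dt,\qquad M:=\int_0^Le^{(t-L)/2}\theta(t)\,dt .
\]
Integration gives
\begin{equation}\label{NM}
\alpha N=e^{L/2}-C-\frac\Theta2,\qquad \alpha M=e^{-L/2}-C+\frac\Theta2 .
\end{equation}
If $\omega^2L^2\le\pi^2$, then clearly $N>M>0$. If $\pi\le\omega L\le2\pi$, then $N>0$ by \eqref{NM}. So $w(L)=0$ is equivalent to $K=p\Theta/N$. From \eqref{NM} and $C^2+\omega^2\Theta^2=1$ we get $\Theta^2-N(C-\Theta/2)=e^{L/2}M$. Therefore, for this $K$,
\[
-w'(L)=e^{-L/2}\big(K\Theta-p(C-\Theta/2)\big)=\frac{pM}N .
\]
Thus we have an arc with data $(p,q,L)$ if and only if $M>0$ and $R:=N/M=p/q$. Put $\Phi:=\Theta\,(R-1/R)$. We claim that
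\begin{equation}\label{claim}
R_\alpha>0\quad\hbox{and}\quad\Phi_\alpha<0\qquad\hbox{wherever } M>0 .
\end{equation}

{\bf Case (I)}: $\omega^2L^2<\pi^2$. The product formula for the sine gives
\[
\chi(t):=-\partial_\alpha\ln\theta(t)=\sum_{j\ge1}\frac1{j^2\pi^2t^{-2}-\omega^2},
\]
which is positive and strictly increasing on $(0,L]$. The numbers $\chi_N:=-\partial_\alpha\ln N$ and $\chi_M:=-\partial_\alpha\ln M$ are the averages of $\chi$ with the weights $e^{(L-t)/2}\theta$ and $e^{(t-L)/2}\theta$. The ratio of the second weight to the first is increasing, so $\chi_N<\chi_M<\chi(L)$. Hence $R_\alpha>0$, and the positive functions $\Theta/M$ and $\Theta/N$ have negative derivatives. The same is true of $N-M=2\int_0^L\sinh((L-t)/2)\,\theta(t)\,dt$. Since
\[
\Phi=(N-M)\Big(\frac\Theta M+\frac\Theta N\Big),
\]
we obtain $\Phi_\alpha<0$.

{\bf Case (II)}: $\omega L=\pi+\psi$ with $0\le\psi<\pi$, and $M>0$. Primes now denote derivatives with respect to $\psi$. Put
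\[
T:=-\Theta=\frac{L\sin\psi}{\pi+\psi},\qquad U:=\sinh\frac L2+\frac T2,\qquad
V:=\cosh\frac L2+\cos\psi,\qquad \mu:=\frac UV .
\]
By \eqref{NM}, $\alpha N=V+U$ and $\alpha M=V-U$. So $0<\mu<1$, and
\[
R=\frac{1+\mu}{1-\mu},\qquad -\Phi=\frac{4T\mu}{1-\mu^2},\qquad
\frac{\mu'}\mu=\frac{T'}{2U}+\frac{\sin\psi}V .
\]
At $\psi=0$ we have $T=0$ and $T'>0$. For $\psi>0$ we have $T>0$ and $\sin\psi>0$. Hence \eqref{claim} holds whenever $T'\ge0$.

Let $T'<0$, and put $\tau:=-T'/T=1/(\pi+\psi)-\cot\psi>0$. Then
\[
V\,\frac{1-\mu^2}{1+\mu^2}\,\big(\ln(-\Phi)\big)'=\sin\psi-\tau W,\qquad
W:=(V-U)\Big(\frac{1+\mu}{1+\mu^2}+\frac T{2U}\Big)+\frac T2 .
\]
We have $(1+\mu)/(1+\mu^2)<5/4$ and $T/(2U)\le T/(L+T)\le1/(1+\pi)<1/4$. Therefore
\[
W<\frac32\Big(V-U+\frac T2\Big)=\frac32\big(e^{-L/2}+\cos\psi\big)<\frac32(1+\cos\psi).
\]
With $r:=\tan(\psi/2)>0$ we have $\sin\psi=r(1+\cos\psi)$ and $\tau<1/3+(r-1/r)/2$. Thus
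\[
\frac{\sin\psi-\tau W}{1+\cos\psi}>r-\frac{3\tau}2>\frac{r^2-2r+3}{4r}>0 .
\]
So $(-\Phi)'>0$. As $T'<0$, this forces $\mu'>0$, and \eqref{claim} is proved.

As $\alpha\to-\infty$, the normalized weight $\theta$ concentrates at $t=L$, so $M/N\to1$. At $\omega L=2\pi$ we have $M<0$ by \eqref{NM}. By \eqref{claim}, $M/N$ is strictly decreasing wherever it is positive. Hence the set where $M>0$ is an interval $(-\infty,\bar\alpha)$, and $R$ maps it diffeomorphically onto $(1,+\infty)$. This proves that $\alpha$ and $K$ exist, are unique and are analytic. Finally,
\[
\Y\Big(\frac pq\Big)=\frac{q^2-p^2}{pq^3}<0,\qquad \Y(p^2-q^2)=0,\qquad B=\frac\Phi{p^2-q^2}.
\]
By \eqref{claim}, $\Y\alpha<0$ and $\Y B=\Phi_\alpha\,\Y\alpha/(p^2-q^2)>0$.
\end{proof}

\end{document}
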